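# Exponents of Y-systems and twisted conjugacy classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Mizuno's conjectural formula for the exponents of the level $\ell$ Y-system, for every simple Lie algebra and every level. Following Fujita, Hernandez, Oh and Oya, we encode the T-system of any type by an infinite word in a simply-laced Dynkin diagram. The level restriction then becomes a single equation in a simply-laced group, and the exponents are read off from its adjoint representation. We obtain a formula of the same shape at every complex constant solution. As applications, these solutions are nondegenerate and cyclotomic, and their Jacobian determinants are given by the modular $S$-matrix.

## Introduction

Let $\mathfrak g$ be a complex simple Lie algebra of rank $n$, with lacing number $r$ and dual Coxeter number $h^\vee$. Fix an integer $\ell\ge2$ and put
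$$k=\ell+h^\vee,\qquad N=rk .$$
The characters of Kirillov–Reshetikhin modules over the quantum loop algebra of $\mathfrak g$ satisfy the T-system. Its truncation at level $\ell$, and the companion Y-system, are basic equations of the thermodynamic Bethe ansatz [KNS].

The time evolution of the Y-system is a cluster transformation whose $N$-th power is the identity [Kel, IIKKN]. It has a unique positive fixed point. The differential $J$ at that point therefore has eigenvalues $e^{2\pi\sqrt{-1}\,m/N}$, and Mizuno [Miz] calls the integers $m$ the *exponents*. He predicted that they are determined by the root system $\Phi$. Normalize long roots by $(\alpha|\alpha)=2$, and let $d_\alpha$ be $r$ or $1$ according as $\alpha$ is long or short. For a complex weight $\gamma$ set
$$D_\gamma(x)=\prod_{\alpha\text{ simple}}(x^{d_\alpha}-1)\ \prod_{\alpha\in\Phi}\Big(x^{d_\alpha}-e^{2\pi\sqrt{-1}\,(\gamma|\alpha)/k}\Big).$$

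**Conjecture 0.1** (Mizuno [Miz]). *One has $\det(x-J)=(x^N-1)^n/D_\rho(x)$.*

Mizuno proved this for $(A_1,\ell)$ and $(A_n,2)$, and Takenaka [Tak] for $(B_n,2)$ and $(D_n,2)$. To our knowledge, no other infinite family has been treated. We prove the conjecture in general, and extend it to the other fixed points. Let $P_\ell$ be the set of dominant weights of level at most $\ell$.

**Theorem 0.2** (= Theorems 4.1 and 4.4). *Let $Y$ be a constant solution of the level $\ell$ Y-system with values in $\mathbb C\setminus\{0,-1\}$, and let $J_Y$ be the differential of the time evolution at $Y$.*

1. *There is $\Lambda\in P_\ell$ such that $\det(x-J_Y)=(x^N-1)^n/D_{\Lambda+\rho}(x)$.*
2. *If $Y$ is positive, one can take $\Lambda=0$. Thus Conjecture 0.1 holds for all $\mathfrak g$ and $\ell$.*

The main ingredient comes from [FHOO]. There, $\mathfrak g$ is replaced by an infinite word in the vertices of its simply-laced unfolding $\Delta$, and the T-system is produced by shifting this word. The word is built from reduced words for the longest element of $\Delta$, so different types with the same unfolding differ only by braid moves. This is used in [FHOO] to compare quantum Grothendieck rings. We use it to linearize the level restriction.

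We attach to each letter of the word a matrix in the simply connected group $\mathsf G$ of type $\Delta$. A solution of the restricted T-system is then a periodic sequence of matrices with central product (Theorem 2.3). A constant solution gives an element $\mathbf c\in\mathsf G\sigma$, where $\sigma$ is the folding automorphism. Differentiating the product gives an exact sequence
$$0\longrightarrow\{\text{first-order deformations}\}\longrightarrow\mathbb C[\mathbb Z/N]^{\oplus n}\longrightarrow\operatorname{Lie}\mathsf G\longrightarrow0,$$
in which time acts on the last term by $\operatorname{Ad}\mathbf c$. The denominator $D_\gamma$ is the characteristic polynomial of $\operatorname{Ad}\mathbf c$. To find $\gamma$ for the positive solution, we compare a maximum principle for the Q-system with the Perron–Frobenius inequality in the Verlinde ring.

Several tools are borrowed from earlier work. In type $A$, Theorem 2.3 is the correspondence between friezes and difference equations with scalar monodromy [MOST]. Products of the matrices we use describe double Bott–Samelson cells and braid varieties [SW, CGGLSS]. They are related to $q$-characters in simply-laced types in [FL]. The element $\mathbf c$ lies in a twisted form of Steinberg's cross-section [St, Moh]. The comparison in Section 4.2 is motivated by the quantum-dimension solution of the Q-system proposed by Kirillov and by Kuniba, Nakanishi and Suzuki (see [KNS, Lee]), but no result about that solution is assumed.

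The paper is organized as follows. Section 1 recalls the T- and Y-systems in terms of the unfolding. Section 2 identifies the solutions of the restricted T-system with points of a frieze variety. Section 3 studies the constant points of this variety and their tangent spaces. Section 4 proves Theorem 0.2 and derives its corollaries. Appendix A gives examples.

### Conventions

Let $I$ index the simple roots $\alpha_a$ and fundamental weights $\omega_a$ of $\mathfrak g$. Put $d_a=d_{\alpha_a}$ and $t_a=r/d_a$. We write $P$ for the weight lattice, $W$ for the Weyl group, and $\alpha^\vee=2\alpha/(\alpha|\alpha)$.

For $\mu\in P$ and $\gamma\in P\otimes\mathbb C$, put $e^\mu(\gamma)=e^{2\pi\sqrt{-1}(\mu|\gamma)/k}$. In this way the irreducible characters $\chi_\lambda$ of $\mathfrak g$ become functions of $\gamma$. Both $\chi_\lambda(\gamma)$ and $D_\gamma$ are invariant under $W_k=W\ltimes k\mathbb Z\Phi^\vee$.

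## 1. Reminders on T-systems and Y-systems

We describe the restricted systems in terms of the unfolding, and reduce the problem from the Y-system to the T-system.

### 1.1. Unfolding

If $r=1$, let $\Delta$ be the Dynkin diagram of $\mathfrak g$ and $\sigma=\mathrm{id}$. For $\mathfrak g$ of type $B_n,C_n,F_4,G_2$, let $\Delta$ be of type $A_{2n-1},D_{n+1},E_6,D_4$ respectively, with an automorphism $\sigma$ of order $r$. The $\sigma$-orbits of vertices are indexed by $I$, and the orbit $a$ has $d_a$ elements. We write $\bar i$ for the orbit of $i$, and $i\sim j$ for adjacency.

Choose orbit representatives $a^\circ$ spanning a connected subgraph. Choose integers $\xi_a$ with $|\xi_a-\xi_b|=\min(d_a,d_b)$ for $a\sim b$. Put
$$\widehat\Delta=\{(\sigma^ua^\circ,\ \xi_a+2u)\mid a\in I,\ u\in\mathbb Z\}.$$
We call $i$ the *letter* and $p$ the *position* of a point $(i,p)$. The following properties are immediate.

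- The positions of the letter $i$ form a coset of $2d_{\bar i}\mathbb Z$.
- If $i\sim j$, their positions differ by odd multiples of $\min(d_{\bar i},d_{\bar j})$. In particular, adjacent letters never share a position.
- The *shift* $\partial(i,p)=(\sigma i,p+2)$ acts freely on $\widehat\Delta$, with one orbit for each $a\in I$.

Let $w_\circ$ be the longest element of the Weyl group of $\Delta$.

**Proposition 1.1** ([FO, §3.5], [FHOO, §5.1]). *List the points with position in $(p,p+2rh^\vee]$ by increasing position. Up to exchanges of consecutive non-adjacent letters, their letters form the concatenation of two reduced words for $w_\circ$.*

*Proof.* Let $\eta_i$ be the largest position of the letter $i$ not exceeding $p+2rh^\vee$. Then $(\Delta,\sigma^{-1},\eta)$ is a Q-datum. By [FHOO, Proposition 5.1], a Q-datum has an adapted reduced word for $w_\circ$, and the corresponding source reflections replace $\eta_i$ by $\eta_{i^*}-rh^\vee$. Here $i\mapsto i^*$ is the involution given by $w_\circ$.

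Applying this twice lowers each $\eta_i$ by $2rh^\vee$. The two words thus list exactly the points of our window. By the definition of a source, points with equal or adjacent letters occur in order of decreasing position. Now reverse the list. ∎

### 1.2. The restricted systems

A *string* is a finite set of consecutive points of $\widehat\Delta$ with the same letter $i$. It has *type* $(a,m)$ if $\bar i=a$ and it has $m$ points. For $m\ge1$, the strings of type $(a,m)$ form a single free $\partial$-orbit. Put
$$H=\{(a,m)\mid a\in I,\ 1\le m\le t_a\ell-1\}.$$
An *exchange string* is a string of type $(a,m+1)$ with $(a,m)\in H$.

Let $R$ be a string with letter $i$ and at least two points. Let $R_+$, $R_-$, $R^\circ$ be obtained by removing its first point, its last point, or both. For $j\sim i$, let $R_j$ be the string of all points with letter $j$ lying strictly between the ends of $R$.

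The *level $\ell$ T-system with boundary* $(\zeta_a)\in(\mathbb C^\times)^I$ has unknowns $T(S)$, for $S$ of type in $H$. There is one equation for each exchange string:
$$T(R_-)\,T(R_+)=T(R^\circ)\,T(R)+\prod_{j\sim i}T(R_j).\tag{1.1}$$
Here $T(\emptyset)=1$, and $T(S)=\zeta_a$ for $S$ of type $(a,t_a\ell)$.

The *level $\ell$ Y-system* has unknowns $Y(R)$, for exchange strings $R$. There is one equation for each $S$ of type in $H$:
$$\prod_{R:\ S\in\{R_-,R_+\}}Y(R)=\frac{\prod_{R:\ S\in\{R_j\}}\big(1+Y(R)\big)}{\prod_{R:\ S\in\{R,R^\circ\}}\big(1+Y(R)^{-1}\big)}.\tag{1.2}$$

Write $T^{(a)}_m(p/r)$ for $T(S)$ when $S$ has type $(a,m)$ and midpoint $p$. Write $Y^{(a)}_m(p/r)$ for $Y(R)$ when $R$ has type $(a,m+1)$ and midpoint $p$. Then (1.1) and (1.2) are the usual systems of [KNS], restricted to one parity class; compare [FHOO, §4.4].

By [IIKKN], the coefficients of the initial seed of the level $\ell$ quiver are coordinates on the space of solutions of (1.2). In these coordinates, $\partial$ is the cluster transformation considered in [Miz].

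### 1.3. Constant solutions

A solution is *constant* if it is $\partial$-invariant. We then write its values as $Q_{am}$ or $Y_{am}$.

For $R$ of type $(a,m+1)$, let $G_{am,bm'}$ be the number of strings $R_j$ having $m'$ points and letter in the orbit $b$. It vanishes unless $a\sim b$, and in that case
$$G_{am,bm'}=\begin{cases}\delta_{m',\,md_a/d_b}&\text{if }d_a\ge d_b,\\ \max(0,\ r-|m-rm'|)&\text{if }d_a<d_b.\end{cases}$$
For $a\sim b$ it follows that
$$\sum_{m'}G_{am,bm'}=\max(1,d_b/d_a),\qquad \sum_{m'}m'\,G_{am,bm'}=m\max(1,d_a/d_b).\tag{1.3}$$
In particular, the weighted mean of $m'/t_b$ is $m/t_a$. A constant solution of (1.1) is a solution of the *Q-system*
$$Q_{am}^2=Q_{a,m-1}Q_{a,m+1}+\prod_{b,m'}Q_{bm'}^{\,G_{am,bm'}},\qquad Q_{a0}=1,\quad Q_{a,t_a\ell}=\zeta_a.\tag{1.4}$$

We call the boundary *central* if $\zeta_{\bar i}^{\,2}=\prod_{j\sim i}\zeta_{\bar j}$ for all $i$. We say that a solution $Q$ with nonzero entries *lifts* $Y$ if $Y_{am}$ is the ratio of the second summand of (1.4) to the first.

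**Lemma 1.2.** *Every constant solution $Y$ with values in $\mathbb C\setminus\{0,-1\}$ has a lift $Q$ with central boundary. If $Y$ is positive, we can take $Q$ positive and all $\zeta_a=1$.*

*Proof.* Let $\mathsf A$ be the $H\times H$ matrix that is block diagonal with the Cartan matrices of types $A_{t_a\ell-1}$. Let $\mathsf B=2-G$, restricted to $H\times H$. For a vector $u$, write $(u^M)_s=\prod_{s'}u_{s'}^{M_{ss'}}$. The constant Y-system reads
$$(1+Y)^{\mathsf B^{T}}=(1+Y^{-1})^{\mathsf A}.$$

The matrix $\mathsf AG$ is symmetric. This is clear on the blocks with $d_a=d_b$. On the other blocks, it says that minus the second difference of $m\mapsto\max(0,r-|m-rm'|)$ is $2\delta_{m,rm'}-\delta_{m,r(m'-1)}-\delta_{m,r(m'+1)}$. Hence $\mathsf A\mathsf B=\mathsf B^T\mathsf A$.

Since $\det\mathsf A\neq0$, we can solve $Q^{\mathsf A}=1+Y$. Put $Q_{a0}=Q_{a,t_a\ell}=1$. The vector $u=(1+Y^{-1})/Q^{\mathsf B}$ satisfies $u^{\mathsf A}=1$. Therefore $u_{am}=\kappa_a^m$ with $\kappa_a^{t_a\ell}=1$.

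As Cartan matrices are invertible, there are $\beta_a\in\mathbb C^\times$ with
$$\beta_a^2\prod_{b\sim a}\beta_b^{-\max(1,d_a/d_b)}=\kappa_a .$$
Replace $Q_{am}$ by $\beta_a^mQ_{am}$ for $0\le m\le t_a\ell$. By (1.3), the two summands in (1.4) become $Q_{am}^2/(1+Y_{am})$ and $Q_{am}^2/(1+Y_{am}^{-1})$. So $Q$ solves (1.4) and lifts $Y$.

The boundary is $\zeta_a=\beta_a^{t_a\ell}$. It satisfies $\zeta_a^2=\prod_{b\sim a}\zeta_b^{\max(1,d_b/d_a)}$, so it is central. If $Y>0$, choose $Q>0$ at the start. Then $u=1$ and no replacement is needed. ∎

### 1.4. Linearization

Let $Q$ lift $Y$. Put $f_R=Y_{am}/(1+Y_{am})$ for $R$ of type $(a,m+1)$. For $R$ an exchange string and $S$ of type in $H$, define
$$L(R,S)=[S\in\{R_-,R_+\}]-(1-f_R)\,[S\in\{R,R^\circ\}]-f_R\,[S\in\{R_j\}],$$
where a bracket is $1$ if the statement in it holds and $0$ otherwise.

In logarithmic variables, the linearization of (1.1) with fixed boundary is $\sum_SL(R,S)\,\tau(S)=0$. The linearization of (1.2) is $\sum_R\upsilon(R)\,L(R,S)=0$. Let $\mathcal V_Q$ and $\mathcal V_Y$ be their solution spaces. By definition, $J_Y$ is the action of $\partial$ on $\mathcal V_Y$.

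**Lemma 1.3.** *If $\mathcal V_Q$ is finite-dimensional, so is $\mathcal V_Y$. The eigenvalues of $\partial$ on the two spaces are then inverse to each other, with multiplicities.*

*Proof.* Both index sets consist of $|H|$ free $\partial$-orbits. So the first system is a square matrix $L(x)$ over $\mathbb C[x^{\pm1}]$, with $x$ acting as the shift, and the second is $L(x^{-1})^T$. By the Smith normal form, the solution space of such a system is finite-dimensional exactly when the determinant is nonzero. In that case the determinant is the characteristic polynomial of the shift, up to a unit. ∎

The roots of $D_\gamma$ are stable under inversion, so the direction of time will play no role.

## 2. The frieze variety $\mathcal F_\zeta$

We solve (1.1) by generalized minors, and show that the level restriction is one equation in a group (Theorem 2.3).

### 2.1. Notation

Let $\mathsf G$ be the simply connected complex group of type $\Delta$. We fix a pinning, with maximal torus $\mathsf T$, unipotent subgroups $U^\pm$, and homomorphisms $\varphi_i:SL_2\to\mathsf G$. It lifts $\sigma$ to an automorphism of $\mathsf G$. We use the notation $\mathsf g=\mathfrak n^-\oplus\mathfrak h\oplus\mathfrak n^+$ for the Lie algebra, $e_i$ for its Chevalley generators, $\mathsf a_i$ for its simple roots and $\varpi_i$ for its fundamental weights. Put
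$$\bar s_i=\varphi_i\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad B_i(z)=\varphi_i\begin{pmatrix}z&-1\\1&0\end{pmatrix}=x_i(z)\,\bar s_i=\bar s_i\,y_i(-z),$$
where $x_i,y_i$ are the root subgroups. The product $\bar w_\circ$ of the $\bar s_i$ along a reduced word for $w_\circ$ does not depend on the word, and $\bar w_\circ^2$ is central.

Let $v_i$ be a highest weight vector of $V(\varpi_i)$, and let $\mathsf m_i(g)$ be the coefficient of $v_i$ in $gv_i$. The cell $U^-\mathsf TU^+$ is the open subscheme where all $\mathsf m_i$ are invertible. On it, $\mathsf m_i(u^-hu^+)=\varpi_i(h)$.

A central boundary $(\zeta_a)$ is the same thing as a $\sigma$-fixed central element $\zeta\in\mathsf G$, via $\varpi_i(\zeta)=\zeta_{\bar i}$.

Let $\mathbb K$ be a commutative $\mathbb C$-algebra and $z\in\mathbb K^{\widehat\Delta}$. Let $B(p)$ be the product of the commuting elements $B_i(z_{i,p})$ over all points at position $p$. Put
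$$g(p,s]=B(p+1)B(p+2)\cdots B(s).$$
For a string $S$ with letter $i$ running from position $p$ to position $s$, define
$$T_z(S)=\mathsf m_i\big(g(p-1,s]\big).$$
Multiplication on either side by $B_j(z)$ with $j\ne i$ does not change $\mathsf m_i$. Hence, for any window, $\mathsf m_i(g(p,s])=T_z(S)$, where $S$ consists of all the points with letter $i$ in $(p,s]$. For a single point, $T_z(\{(i,p)\})=z_{i,p}$.

### 2.2. Minors and windows

**Lemma 2.1.** *The function $T_z$ satisfies (1.1) for every string $R$ with at least two points. Moreover, $T_z(R)$ is an affine function of the variable at the last point of $R$, with leading coefficient $T_z(R_-)$.*

*Proof.* Let $R$ have letter $i$ and end positions $p<s$. Put $u=z_{i,p}$, $u'=z_{i,s}$ and $M=g(p,s-1]$. Let $(M_{cd})$ be the $2\times2$ block of $M$ on the vectors $v_i,\bar s_iv_i$.

The elements $B_i(\cdot)$ preserve the span of these two vectors and the sum of the other weight spaces. So
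$$T_z(R^\circ)=M_{11},\qquad T_z(R_-)=uM_{11}-M_{21},\qquad T_z(R_+)=u'M_{11}+M_{12},$$
$$T_z(R)=u'(uM_{11}-M_{21})+uM_{12}-M_{22}.$$
This gives the last assertion, and also
$$T_z(R_-)T_z(R_+)-T_z(R^\circ)T_z(R)=M_{11}M_{22}-M_{12}M_{21}.$$
By the identity of Fomin and Zelevinsky [FZ, Theorem 1.17], the right side equals $\prod_{j\sim i}\mathsf m_j(M)$. This is $\prod_{j\sim i}T_z(R_j)$. ∎

**Lemma 2.2.** *For every $p$, the map $z\mapsto g(p,p+2rh^\vee]$ is an isomorphism from the affine space of variables in this window onto $\bar w_\circ^2\,U^+U^-$.*

*Proof.* Use Proposition 1.1. In the first reduced word, write $B_i=x_i\bar s_i$ and move the $\bar s_i$ to the right. Every positive root subgroup occurs once, so the product parametrizes $U^+\bar w_\circ$. In the second word, write $B_i=\bar s_iy_i$ and move the $\bar s_i$ to the left. This product parametrizes $\bar w_\circ U^-$. ∎

### 2.3. Restricted T-systems as friezes

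Let $\zeta$ be a $\sigma$-fixed central element. The *frieze variety* $\mathcal F_\zeta$ is the scheme of all $z$ such that
$$z_{i,p+2N}=z_{i,p}\quad\text{and}\quad g(0,2N]=\zeta\,\bar w_\circ^2 .$$
Since the right side is central, the same equation then holds for every $g(p,p+2N]$.

**Theorem 2.3.** *Let $\mathbb K$ be a commutative $\mathbb C$-algebra.*

1. *If $z\in\mathcal F_\zeta(\mathbb K)$, then $T_z$ solves the level $\ell$ T-system with boundary $\zeta$.*
2. *Every solution of that system with values in $\mathbb K^\times$ is $T_z$ for a unique $z\in\mathcal F_\zeta(\mathbb K)$.*

*Proof.* A window $(p,p+2r\ell]$ contains exactly $t_{\bar i}\ell$ points with letter $i$. Every string of type $(a,t_a\ell)$ arises from such a window. So $T_z$ satisfies the boundary condition if and only if
$$g(p,p+2r\ell]\in\zeta\,U^-U^+\quad\text{for all }p.\tag{2.1}$$

(1) We have $2N=2r\ell+2rh^\vee$. By Lemma 2.2,
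$$g(p,p+2r\ell]=\zeta\bar w_\circ^2\;g(p+2r\ell,p+2N]^{-1}\in\zeta\,U^-U^+ .$$
Now apply Lemma 2.1.

(2) Necessarily $z_{i,p}=T(\{(i,p)\})$. Equation (1.1) determines $T(R)$ from strings of smaller span, because $T(R^\circ)$ is invertible. By Lemma 2.1 and induction on the span, $T=T_z$ on all strings of type $(a,m)$ with $m\le t_a\ell$. So (2.1) holds.

Fix $p$. By (2.1) and Lemma 2.2, there is $z'\in\mathcal F_\zeta(\mathbb K)$ that agrees with $z$ on $(p,p+2r\ell]$. We show by induction on $s>p+2r\ell$ that $z'$ also agrees with $z$ at position $s$.

Let $(i,s)\in\widehat\Delta$, and let $R$ be the string of $t_{\bar i}\ell$ points ending there. All its positions exceed $p$. By (1),
$$T_z(R)=\zeta_{\bar i}=T_{z'}(R).$$
The only variable at position $s$ that enters is the one at $(i,s)$. By Lemma 2.1, its coefficient is the unit $T(R_-)$. Hence $z'_{i,s}=z_{i,s}$.

Thus $z=z'$ at all positions greater than $p$. Since $p$ is arbitrary, $z\in\mathcal F_\zeta(\mathbb K)$. ∎

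**Remark 2.4** (Substitution between types). Suppose $\ell=uh^\vee$ for an integer $u$, and cut a period into $u+1$ windows. Lemma 2.2 identifies $\mathcal F_1$ with
$$\{(g_0,\dots,g_u)\in(\bar w_\circ^2U^+U^-)^{u+1}\mid g_0\cdots g_u=\bar w_\circ^2\},$$
and $\partial^{\,rh^\vee}$ with cyclic rotation. This depends only on $\Delta$ and $u$. So two types with the same unfolding have isomorphic frieze varieties at these levels. The isomorphism is a composite of commutation moves and braid moves
$$B_i(x)B_j(y)B_i(z)=B_j(z)B_i(xz-y)B_j(x)\qquad(i\sim j).$$
This is the restricted analogue of the substitution formulas of [FHOO].

## 3. Comparison with twisted conjugacy classes

We now study the constant points of $\mathcal F_\zeta$ and compute the action of $\partial$ on their tangent spaces (Theorem 3.3).

### 3.1. Reminders

The $\sigma$-fixed weights of $\mathsf G$ are identified with $P$, via $\omega_a=\sum_{\bar i=a}\varpi_i$. Summing over orbits identifies the $\sigma$-orbits of roots of $\mathsf g$ with $\Phi$, and the orbit of $\alpha$ has $d_\alpha$ elements. Moreover, $\sigma$ acts trivially on each root space that it fixes.

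For dominant $\lambda\in P$, let $\sigma$ act on the $\mathsf G$-module $V(\lambda)$ by fixing the highest weight vector. The highest root $\theta$ of $\mathsf g$ is $\sigma$-fixed, and $V(\theta)=\mathsf g$ with its natural $\sigma$-action. As an element of $P$, $\theta$ is the dominant root with $d_\theta=1$. Its level is at most $2$, so $\theta\in P_\ell$.

Every semisimple element $g$ of the coset $\mathsf G\sigma\subset\mathsf G\rtimes\langle\sigma\rangle$ is conjugate to some $h\sigma$ with $h\in\mathsf T$ [Moh]. We say that $g$ has *parameter* $\gamma$ if $h$ can be chosen with $\mu(h)=e^\mu(\gamma)$ for all $\mu\in P$. In that case
$$\operatorname{tr}\big(g\mid V(\lambda)\big)=\chi_\lambda(\gamma),\qquad\det(x-\operatorname{Ad}g)=D_\gamma(x).\tag{3.1}$$

The first equality is Jantzen's twining character formula [Jan]. For the second, note that $\operatorname{Ad}(h\sigma)$ permutes the simple coroots, which contributes $\prod_a(x^{d_a}-1)$. It also permutes cyclically the $d_\alpha$ root spaces in the orbit $\alpha$, and its $d_\alpha$-th power acts on them by $e^\alpha(\gamma)$.

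### 3.2. Constant points

For $z\in\mathbb C^I$, put $z_{i,p}=z_{\bar i}$ and define
$$\mathbf c(z)=g(0,2]\,\sigma=B_{i_1}(z_{\bar i_1})\cdots B_{i_n}(z_{\bar i_n})\,\sigma .$$
The letters $i_1,\dots,i_n$ represent each $\sigma$-orbit once. Since $g(p+2,p+4]=\sigma\,g(p,p+2]\,\sigma^{-1}$ and $\sigma^N=1$, we have
$$\mathbf c(z)^N=g(0,2N].\tag{3.2}$$
For dominant $\mu=\sum_a\mu_a\omega_a$, write $z^\mu=\prod_az_a^{\mu_a}$. The next lemma adapts the argument of [St, §7].

**Lemma 3.1.** *For dominant $\lambda\in P$,*
$$\operatorname{tr}\big(\mathbf c(z)\mid V(\lambda)\big)=z^\lambda+\sum_\mu c_{\lambda\mu}z^\mu,\qquad c_{\lambda\mu}\in\mathbb Q,$$
*where $\mu$ runs over the $\sigma$-fixed dominant weights of $V(\lambda)$ other than $\lambda$. Consequently:*

1. *The function $\operatorname{tr}\operatorname{Ad}\mathbf c(z)-z^\theta$ is constant.*
2. *The map $z\mapsto\big(\operatorname{tr}(\mathbf c(z)\mid V(\omega_a))\big)_a$ is a polynomial automorphism of $\mathbb C^I$, defined over $\mathbb Q$.*

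*Proof.* The operator $B_i(z)$ changes weights by multiples of $\mathsf a_i$. A contribution to the trace from the weight $\mu$ therefore requires $\sigma\mu+\sum_um_u\mathsf a_{i_u}=\mu$ for some integers $m_u$. Pairing with the $\sigma$-fixed weights $\omega_a$ gives $m_u=0$ for all $u$.

So $\mu$ is $\sigma$-fixed, and each factor acts through its diagonal block on the weight space of $\mu$. This block is $z^{\mu_i}e_i^{(\mu_i)}\bar s_i$ if the $i$-th coordinate $\mu_i$ of $\mu$ is nonnegative, and zero otherwise. On the highest weight vector it acts by $z^{\lambda_i}$. This proves the formula.

Assertion (1) holds because the only dominant weights of $\mathsf g$ are $\theta$ and $0$. Assertion (2) holds because the map is unitriangular when the $\omega_a$ are ordered by height. ∎

**Proposition 3.2.** *There are $z^0\in\mathbb C^I$ and a $\sigma$-fixed central element $\zeta$ such that $z^0\in\mathcal F_\zeta$, and $\mathbf c(z^0)$ is semisimple with parameter in $W_k\rho$.*

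*Proof.* By Lemma 3.1(2), choose $z^0$ such that $\mathbf c=\mathbf c(z^0)$ has trace $\chi_{\omega_a}(\rho)$ on each $V(\omega_a)$. The semisimple part of $\mathbf c$ has the same traces. By (3.1), its parameter lies in $W_k\rho$.

We have $0<(\rho|\alpha)<k$ for all positive roots $\alpha$. So $1$ is a root of $D_\rho$ of multiplicity exactly $n$, and the centralizer in $\mathsf g$ of the semisimple part is conjugate to $\mathfrak h^\sigma$. It contains no nonzero nilpotent element, so $\mathbf c$ is semisimple.

Since $(\rho|\alpha^\vee)\in\mathbb Z$, all roots of $D_\rho$ are $N$-th roots of unity. Hence $\mathbf c^N$ is central in $\mathsf G$. It commutes with $\mathbf c$, so it is $\sigma$-fixed. By (3.2), we may take $\zeta=\mathbf c^N\bar w_\circ^{-2}$. ∎

### 3.3. The tangent space

**Theorem 3.3.** *Let $Q$ solve (1.4) with nonzero entries and central boundary. Put $z_a=Q_{a1}$ and $\mathbf c=\mathbf c(z)$. Then $\mathbf c^N$ is central, and there is an exact sequence*
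$$0\longrightarrow\mathcal V_Q\longrightarrow\mathbb C[\mathbb Z/N]^{\oplus n}\longrightarrow\mathsf g\longrightarrow0 .$$
*It is equivariant for the shift on the first two terms and $\operatorname{Ad}\mathbf c$ on the last.*

*Proof.* By Theorem 2.3, $z\in\mathcal F_\zeta$. So $\mathbf c^N$ is central by (3.2).

Apply Theorem 2.3 with $\mathbb K=\mathbb C[\varepsilon]/(\varepsilon^2)$. It identifies $\mathcal V_Q$, compatibly with the shift, with the Zariski tangent space of $\mathcal F_\zeta$ at $z$. This tangent space is the kernel of the linear map
$$\delta z\longmapsto\delta g\cdot g^{-1}=\sum_{(i,p)\in\widehat\Delta/2N}\delta z_{i,p}\,E_{i,p},\qquad E_{i,p}=\operatorname{Ad}\big(g(0,p-1]\big)\,e_i ,$$
where $g=g(0,2N]$. Note that $\operatorname{Ad}g(0,p]$ is $2N$-periodic in $p$, so we may regard it as defined for all $p\in\mathbb Z$.

The shift has $n$ free orbits of size $N$ on $\widehat\Delta/2N$, so the source is $\mathbb C[\mathbb Z/N]^{\oplus n}$. The identity $g(0,p+1]=\mathbf c\,g(0,p-1]\,\sigma^{-1}$ gives
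$$E_{\sigma i,\,p+2}=\operatorname{Ad}(\mathbf c)\,E_{i,p}.$$
This is the equivariance.

It remains to prove surjectivity. Suppose that $X\in\mathsf g$ is orthogonal to all $E_{i,p}$ for the Killing form. Put $X_p=\operatorname{Ad}(g(0,p])^{-1}X$.

Let $p'=p+2rh^\vee$. By Lemma 2.2, the vectors $\operatorname{Ad}(g(0,p])^{-1}E_{i,s}$ with $p<s\le p'$ span
$$\mathfrak n^++\operatorname{Ad}\big(g(p,p']\big)\,\mathfrak n^- .$$
Therefore $X_p\perp\mathfrak n^+$ and $X_{p'}\perp\mathfrak n^-$. This holds for every $p$, so every $X_p$ lies in $\mathfrak h$.

Now compute
$$X_{p-1}=\operatorname{Ad}\big(B(p)\big)X_p=\Big(\prod_is_i\Big)X_p+\sum_iz_{\bar i}\;\mathsf a_i(X_p)\,e_i ,$$
where $i$ runs over the letters at position $p$. All $z_{\bar i}$ are nonzero. So $\mathsf a_i(X_p)=0$ for these letters, and $X_{p-1}=X_p$. Thus $X_p$ is independent of $p$ and is killed by every simple root. Hence $X=0$. ∎

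## 4. Exponents and applications

We prove Theorem 0.2. The first part follows from the exact sequence. For the second part, we must identify the conjugacy class of the positive solution.

### 4.1. Arbitrary constant solutions

**Theorem 4.1.** *Let $Y$ be a constant solution of (1.2) with values in $\mathbb C\setminus\{0,-1\}$. Let $Q$ be a lift with central boundary, and put $z_a=Q_{a1}$. Then $\mathbf c(z)$ is semisimple, its parameter lies in $W_k(\Lambda+\rho)$ for some $\Lambda\in P_\ell$, and*
$$\det(x-J_Y)=\frac{(x^N-1)^n}{D_{\Lambda+\rho}(x)} .$$

*Proof.* A lift exists by Lemma 1.2. By Theorem 3.3, $\mathbf c(z)$ has finite order, so it is semisimple. Let $\gamma$ be its parameter. By Theorem 3.3 and (3.1), the shift on $\mathcal V_Q$ has characteristic polynomial $(x^N-1)^n/D_\gamma(x)$. By Lemma 1.3, so does $J_Y$.

In particular, $D_\gamma$ divides $(x^N-1)^n$. This has two consequences.

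- All roots of $D_\gamma$ are $N$-th roots of unity. So $e^\alpha(\gamma)^{N/d_\alpha}=1$, which means $(\gamma|\alpha^\vee)\in\mathbb Z$ for all $\alpha$. Thus $\gamma\in P$.
- The root $1$ has multiplicity at most $n$, and the factor $\prod_a(x^{d_a}-1)$ already accounts for $n$. So $(\gamma|\alpha)\notin k\mathbb Z$ for all $\alpha$.

Hence $\gamma$ is $W_k$-conjugate to a weight in the open fundamental alcove. These weights are the $\Lambda+\rho$ with $\Lambda\in P_\ell$. ∎

### 4.2. The positive solution

We need two inequalities that point in opposite directions. The first is standard.

**Lemma 4.2.** *For $\lambda,\Lambda\in P_\ell$, one has $|\chi_\lambda(\Lambda+\rho)|\le\chi_\lambda(\rho)$.*

*Proof.* The level $\ell$ fusion coefficients $N_{\lambda\mu}^\nu$ are nonnegative integers. They satisfy $\chi_\lambda\chi_\mu=\sum_\nu N^\nu_{\lambda\mu}\chi_\nu$ on the set $P_\ell+\rho$ [Bea]. So $(\chi_\mu(\Lambda+\rho))_{\mu\in P_\ell}$ is an eigenvector of the matrix $N_\lambda$, with eigenvalue $\chi_\lambda(\Lambda+\rho)$.

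For $\Lambda=0$ this eigenvector is positive, by the product formula for quantum dimensions. The corresponding eigenvalue is therefore the spectral radius. ∎

**Lemma 4.3** (Maximum principle). *Let $Q$ be a positive solution of (1.4) with boundary $1$. Let $Q'$ be a complex solution, possibly with zero entries, whose boundary values have modulus $1$. Then $|Q'|\le Q$ on $H$. If equality holds at one index of $H$, then $Q'$ has nonzero entries and $Q,Q'$ lift the same $Y$.*

*Proof.* Choose positive numbers $\kappa_a$ with $2\kappa_{\bar i}>\sum_{j\sim i}\kappa_{\bar j}$ for all $i$. For instance, take for $\kappa_{\bar i}$ the height of $\varpi_i$. Put
$$\nu_{am}=\kappa_a\,\phi(m/t_a),\qquad\phi(y)=y(\ell-y).$$
Then $\nu$ is positive on $H$ and vanishes for $m=0$ and $m=t_a\ell$. By strict concavity of $\phi$, (1.3) and Jensen's inequality,
$$\nu_{a,m-1}+\nu_{a,m+1}<2\nu_{am},\qquad\sum_{b,m'}G_{am,bm'}\,\nu_{bm'}<2\nu_{am}\qquad\big((a,m)\in H\big).$$

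Let $s\ge0$ be minimal such that $|Q'|\le e^{s\nu}Q$ on $H$. If $s>0$, equality holds at some $(a,m)\in H$. But (1.4) and the two inequalities above give $|Q'_{am}|^2<e^{2s\nu_{am}}Q_{am}^2$. So $s=0$.

Now suppose $|Q'_{am}|=Q_{am}$ for some $(a,m)\in H$. Then
$$Q_{am}^2\le|Q'_{a,m-1}Q'_{a,m+1}|+\prod_{b,m'}|Q'_{bm'}|^{G_{am,bm'}}\le Q_{am}^2 .$$
Both inequalities are equalities. So $|Q'|=Q$ at every index occurring in this equation, and the two summands for $Q'$ have the same argument.

Equality therefore spreads to all $(a,m')\in H$. It also spreads from $(a,t_a)$ to $(b,t_b)$ whenever $b\sim a$; these indices lie in $H$ because $\ell\ge2$. Hence it holds on all of $H$. At each index, the ratio of the two summands for $Q'$ is positive and has the same modulus as the ratio for $Q$. So the two ratios agree. ∎

**Theorem 4.4.** *For the positive constant solution $Y$, one has $\det(x-J_Y)=(x^N-1)^n/D_\rho(x)$.*

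*Proof.* Let $Q$ be a positive lift of $Y$ with boundary $1$, and put $z_a=Q_{a1}$. Let $\Lambda$ be given by Theorem 4.1.

Let $z^0$ be given by Proposition 3.2. By Theorem 2.3(1), $Q^0=T_{z^0}$ is a solution of (1.4) with central boundary. Its boundary values are roots of unity. Lemma 4.3 gives $|z^0_a|\le z_a$ for all $a$.

On the other hand, Lemma 3.1(1) and (3.1) give
$$(z^0)^\theta-z^\theta=\chi_\theta(\rho)-\chi_\theta(\Lambda+\rho).$$
The right side is real because the weights of $\chi_\theta$ are stable under negation. It is nonnegative by Lemma 4.2, since $\theta\in P_\ell$. Thus
$$(z^0)^\theta\ \ge\ z^\theta\ \ge\ |(z^0)^\theta| .$$
It follows that $|z^0_a|=z_a$ for every $a$ with $\theta_a>0$.

By the equality case of Lemma 4.3, $Q^0$ has nonzero entries and lifts $Y$. Apply Theorem 4.1 to this lift, whose parameter lies in $W_k\rho$. ∎

### 4.3. Corollaries

The first application concerns the constant Y-system itself, which is the system of Nahm equations attached to $(\mathfrak g,\ell)$.

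**Corollary 4.5.** *The level $\ell$ Y-system has at most $|P_\ell|$ constant solutions with values in $\mathbb C\setminus\{0,-1\}$. Each has its values in a cyclotomic field. Each is a nondegenerate fixed point, and for $\Lambda$ as in Theorem 4.1,*
$$\det(1-J_Y)=\frac{1}{|P/\mathbb Z\Phi|\;S_{0\Lambda}^2},\qquad S_{0\Lambda}=|P/k\mathbb Z\Phi^\vee|^{-1/2}\prod_{\alpha>0}2\sin\frac{\pi(\Lambda+\rho|\alpha)}{k}.$$

*Proof.* By Lemma 3.1(2) and (3.1), the $z_a$ are fixed polynomials over $\mathbb Q$ in the cyclotomic numbers $\chi_{\omega_b}(\Lambda+\rho)$. By Theorem 2.3, the $Q_{am}$ are fixed polynomials over $\mathbb Q$ in the $z_a$. So $\Lambda$ determines $Y$, and $Y$ is cyclotomic.

Letting $x\to1$ in Theorem 4.1 gives
$$\det(1-J_Y)=k^n\prod_at_a\ \Big/\ \prod_{\alpha>0}4\sin^2\frac{\pi(\Lambda+\rho|\alpha)}k .$$
Finally, $|P/k\mathbb Z\Phi^\vee|=k^n\,|P/\mathbb Z\Phi|\prod_at_a$. ∎

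In simply-laced types, the exponents take a simple form.

**Corollary 4.6.** *Let $\mathfrak g$ be of type $ADE$, with Lie exponents $m_1,\dots,m_n$. The exponents of the level $\ell$ Y-system are the integers*
$$m_u+j\qquad(1\le u\le n,\ \ 1\le j\le\ell-1).$$

*Proof.* Here $N=\ell+h^\vee$. Put $\omega=e^{2\pi\sqrt{-1}/N}$. The number of roots of height $m>0$ is the number of $u$ with $m_u\ge m$ [Kos]. Using also the symmetry $m_u\mapsto h^\vee-m_u$ for the negative roots, we get
$$D_\rho(x)=\prod_{u=1}^n\Big(\prod_{m=0}^{m_u}(x-\omega^m)\prod_{m=m_u+\ell}^{N-1}(x-\omega^m)\Big).$$
Dividing $(x^N-1)^n$ by this leaves the factors $x-\omega^m$ with $m_u<m<m_u+\ell$. ∎

## Appendix A. Examples

**Example A.1** (Type $B_2$, level $2$). Here $k=5$ and $N=10$. The values of $(\rho|\alpha)$ are $\pm1,\pm2$ on the long roots and $\pm\frac12,\pm\frac32$ on the short roots. Theorem 4.4 gives the exponents $2,4,5,6,8$.

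We check this directly. Let the node $1$ be long. The positive solution is
$$Q_{11}=2,\qquad Q_{21}=Q_{23}=\sqrt5,\qquad Q_{22}=3 .$$
Substitute $\tau(S)=\tau_{am}w^p$ in the linearized T-system, where $p$ is the midpoint of $S$. Put $c=w+w^{-1}$. The equations become
$$(c^2-2)\tau_{11}=\tfrac34\tau_{22},\qquad c\tau_{21}=c\tau_{23}=\tfrac35\tau_{22}+\tfrac25\tau_{11},\qquad c\tau_{22}=\tfrac59(\tau_{21}+\tau_{23})+\tfrac49c\,\tau_{11}.$$
Their determinant is $\pm c\,(c^4-3c^2+1)$. With $x=w^2$, this equals $(x+1)(x^4+x^3+x^2+x+1)$ up to a unit, as predicted.

**Example A.2** (Type $G_2$, level $2$). Here $k=6$ and $N=18$. The values of $(\rho|\alpha)$ are $\pm1,\pm2,\pm3$ on the long roots and $\pm\frac13,\pm\frac43,\pm\frac53$ on the short roots. Theorem 4.4 gives the exponents $2,6,7,8,10,11,12,16$.
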